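\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\title{\bf Hessian continuity at degenerate points \\ by a third difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Sym}{\mathrm{Sym}(d)}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Teixeira says that, at a point where its Hessian vanishes, a solution of a fully nonlinear elliptic equation with H\"older coefficients is almost as regular as the constant coefficient equation and the source allow. We give a short, direct proof. It uses no compactness argument, no Schauder theory for variable coefficients and no convergent sequence of polynomials. They are replaced by an elementary identity, which recovers the Taylor remainder from a third difference along rays. The same identity gives the linear version with Dini coefficients. We also show by an example that the hypothesis on the coefficients has to be read in the scale invariant form in which the original proof uses it.
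\end{abstract}

\section{Introduction}

In Schauder theory, and in its fully nonlinear counterpart due to Caffarelli \cite{C1,CC}, the Hessian of a solution of
\begin{equation}\label{eq}
F(X,D^2u)=f(X)
\end{equation}
inherits the H\"older exponent of the coefficients, and in general nothing more. Teixeira \cite{T} showed that this limitation disappears on the set $\mathscr{H}(u)$ of Hessian degenerate points. Here $Y\in\mathscr{H}(u)$ means that
$$
u(X)=u(Y)+\nabla u(Y)\cdot(X-Y)+o(|X-Y|^2)\quad\text{as } X\to Y.
$$
For linear equations, closely related expansions at zeros of a solution go back to Bers \cite{Bers} and Han \cite{Han}. Later work treats sources depending on $u$ and $\nabla u$ \cite{NSST}, and oblique boundary conditions \cite{Bessa}.

The proof in \cite{T}, whose scheme is also followed in \cite{Bessa}, starts with a compactness argument. This produces a nearby solution of a limiting equation, with zero Hessian at the origin. An iteration then builds affine functions, which must be shown to converge. To pass the condition $D^2u(0)=0$ to the limit, that proof calls on Caffarelli's $C^{2,\bar\epsilon}$ theorem, which in turn consists of a comparison with the frozen equation and an iteration with quadratic polynomials. We show that the comparison with the frozen equation is the only part of that theorem that is needed.

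Let $Q_s=(-s,s)^d$, let $B_s$ be the ball of radius $s$ about the origin, and give $\Sym$ the operator norm. As in \cite{CC}, the data $F\colon Q_1\times\Sym\to\mathbb{R}$ and $f\colon Q_1\to\mathbb{R}$ are continuous and solutions are viscosity solutions. No constant will depend on the moduli of continuity of these data. We assume uniform ellipticity,
\begin{equation}\tag{H0}\label{H0}
\lambda\|E\|\le F(X,M+E)-F(X,M)\le\Lambda\|E\|\quad\text{for } E\ge0,
\end{equation}
and an estimate for the frozen equation, with an exponent $0<\alpha_F\le1$:
\begin{equation}\tag{H1}\label{H1}
F(0,D^2h)=0\text{ in }Q_1\quad\Longrightarrow\quad
\|h\|_{C^{2,\alpha_F}(Q_{1/2})}\le\Theta\|h\|_{L^\infty(Q_1)}.
\end{equation}
The data are measured as in \cite{T}, by
$$
b_F(X):=\sup_{M\in\Sym}\frac{|F(X,M)-F(0,M)|}{1+\|M\|},\qquad
[g]_\tau:=\sup_{0<s\le1}s^{-\tau}\Big(\frac1{|Q_s|}\int_{Q_s}|g|^d\Big)^{1/d}.
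$$
Fix $\bar\epsilon,\gamma\in(0,1)$, $K>0$ and a target exponent $\beta\in(0,\alpha_F)\cap(0,\gamma]$. The hypothesis on the coefficients is
\begin{equation}\tag{H2}\label{H2}
[b_{F_\rho}]_{\bar\epsilon}\le K\ \text{ for } 0<\rho\le1,
\quad\text{where } F_\rho(X,M):=\rho^{-\beta}F(\rho X,\rho^\beta M).
\end{equation}
It holds for every $\beta$ at once under the usual condition
\begin{equation}\label{hom}
|F(X,M)-F(0,M)|\le\Psi(X)\|M\|,\qquad[\Psi]_{\bar\epsilon}\le K,
\end{equation}
because then $b_{F_\rho}(X)\le\Psi(\rho X)$. In particular it holds for linear operators with $C^{0,\bar\epsilon}$ coefficients. A constant is {\it universal} if it depends only on $d,\lambda,\Lambda,\alpha_F,\Theta,\bar\epsilon,\gamma,\beta$ and $K$.

\begin{theorem}[Teixeira]\label{main}
Let $\beta\in(0,\alpha_F)\cap(0,\gamma]$, let $F$ satisfy \eqref{H0}, \eqref{H1} and \eqref{H2}, and let $[f]_\gamma\le K$. If $u$ is a bounded solution of \eqref{eq} in $Q_1$ and $0\in\mathscr{H}(u)$, then
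$$
|u(X)-u(0)-\nabla u(0)\cdot X|\le C\big(1+\|u\|_{L^\infty(Q_1)}\big)|X|^{2+\beta}
\quad\text{in } Q_1,
$$
with $C$ universal.
\end{theorem}

The bound on $[f]_\gamma$ includes the normalization $f(0)=0$. As in \cite{T}, it is reached by subtracting $f(0)$ from both $F$ and $f$.

\begin{remark}
The statement differs in two respects from the one printed in the arXiv version of \cite{T}, and neither change can be omitted. First, the bound has to depend on $\|u\|_{L^\infty}$, as multiples of a harmonic cubic show. Second, \eqref{H2} is displayed there only for $\rho=1$, although the proof applies it to the rescaled operators $F_\rho$. If $\beta\le\bar\epsilon$ the two readings agree, since $b_{F_\rho}(X)\le\rho^{-\beta}b_F(\rho X)$. If $\beta>\bar\epsilon$ the case $\rho=1$ is not enough, even when $F(X,0)\equiv0$. To see this, let $d\ge2$, take $\bar\epsilon$ so small that $c:=\bar\epsilon(\bar\epsilon+d+2)\le1$, and put
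$$
u=X_1X_2|X|^{\bar\epsilon},\qquad
F(X,M)=\operatorname{tr}M-c\,\frac{X_1X_2}{|X|^2}\min\{|M_{12}|,|X|^{\bar\epsilon}\},
$$
with $F(0,M)=\operatorname{tr}M$. Then \eqref{H0} and \eqref{H1} hold, with $\alpha_F=1$, and $b_F\le|X|^{\bar\epsilon}$. Since $D_{12}u\ge|X|^{\bar\epsilon}$ and $\Delta u=cX_1X_2|X|^{\bar\epsilon-2}$, we have $F(X,D^2u)=0$. Yet $u$ vanishes at the origin to order exactly $2+\bar\epsilon$.

Thus Theorem \ref{main} has the hypotheses that the proof in \cite{T} uses, and its full range of exponents. It contains the restatement in \cite[Theorem 1.2]{Bessa}, which assumes \eqref{hom}.
\end{remark}

The method also gives the second theorem of \cite{T}, with the Dini condition imposed only at the point in question.

\begin{theorem}[Teixeira]\label{linear}
Let $u$ be a bounded solution of $a_{ij}(X)D_{ij}u=0$ in $Q_1$, where $a$ is continuous and $\lambda I\le a\le\Lambda I$. Let $Y\in\mathscr{H}(u)\cap B_{1/2}$. Suppose that $\|a(X)-a(Y)\|\le\omega(|X-Y|)$, where $\omega$ is positive and nondecreasing on $(0,\infty)$ and $\int_0^1\omega(t)\,dt/t<\infty$. Then, for every $\beta\in(0,1)$,
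$$
|u(X)-u(Y)-\nabla u(Y)\cdot(X-Y)|\le C\|u\|_{L^\infty(Q_1)}|X-Y|^{2+\beta}
\quad\text{in } Q_1,
$$
where $C$ depends only on $d,\lambda,\Lambda,\beta$ and $\omega$.
\end{theorem}

The idea of the proof is as follows. Comparison with the frozen equation shows that, at each scale, $u$ is close to some quadratic polynomial. The work in the earlier argument goes into controlling this polynomial. We remove it instead, by applying
$$
\D w(X):=w(X)-7w(X/2)+14w(X/4)-8w(X/8),
$$
which annihilates all polynomials of degree at most two. Nothing is lost in doing so, because a function that is $o(|X|^2)$ can be recovered from $\D w$ by an explicit series. Polynomials from different scales are never compared. As a by-product we need no estimate for the shifted operators $F(0,M+\cdot)$, which is assumed in Caffarelli's theorem \cite[Theorem 8.1]{CC} but is not part of \eqref{H1}.

The ingredients are classical. Lemma \ref{approx} is Caffarelli's comparison argument \cite[Lemma 7.9]{CC}, and we include its proof. Differences with nodes in geometric progression were used by Marcinkiewicz and Zygmund \cite{MZ}, and summing differences over dyadic scales is the idea behind Marchaud's inequality \cite{Ma}. The rescaling in Section \ref{iteration} is that of \cite{T}, and Section \ref{dini} uses a standard Dini--Campanato decay estimate, compare \cite{K}. Our contribution is the use of $\D$ to pass directly from the comparison to decay at a degenerate point (Lemma \ref{step}).

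\section{Proof}

We take four facts from the basic theory of viscosity solutions. They require only ellipticity. Let $\mathcal{M}^\pm$ be the Pucci operators with constants $\lambda/d$ and $\Lambda$. Write $v\in S(g)$ if $\mathcal{M}^-(D^2v)\le|g|$ and $\mathcal{M}^+(D^2v)\ge-|g|$. Below, $G$ is an operator satisfying \eqref{H0}, and $C$ and $\sigma\in(0,1/2)$ depend only on $d,\lambda,\Lambda$.

\begin{enumerate}
\item[(a)] If $G(X,D^2v)=g$ and $\phi\in C^2$, then $v-\phi\in S\big(g-G(\cdot,D^2\phi)\big)$ \cite[Proposition 2.13]{CC}.
\item[(b)] (ABP estimate.) If $B$ is a ball of radius at most $1$, $v\in C(\overline B)$ and $v\in S(g)$ in $B$, then $\sup_B|v|\le\sup_{\partial B}|v|+C\|g\|_{L^d(B)}$ \cite[Theorem 3.2]{CC}.
\item[(c)] (Krylov--Safonov estimate.) If $v\in S(g)$ in $B_1$, then $\|v\|_{C^{0,2\sigma}(\overline B_{1/2})}\le C(\|v\|_{L^\infty(B_1)}+\|g\|_{L^d(B_1)})$ \cite[Proposition 4.10]{CC}.
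\item[(d)] If $G(0,0)=0$ and $\varphi\in C^{0,2\sigma}(\partial B_{1/2})$, then $G(0,D^2h)=0$ has a solution in $B_{1/2}$ with boundary values $\varphi$ (Perron's method, \cite[Section 4]{CIL}), and $\|h\|_{C^{0,\sigma}(\overline B_{1/2})}\le C\|\varphi\|_{C^{0,2\sigma}}$ \cite[Proposition 4.13]{CC}.
\end{enumerate}

From now on $C$ denotes a universal constant, which may change from line to line.

\subsection{Quadratic approximation}

\begin{lemma}\label{approx}
Let $G$ satisfy \eqref{H0}, \eqref{H1} and $G(0,0)=0$, and let $\eta>0$. Suppose that $G(X,D^2v)=g$ and $|v|\le1$ in $B_1$, and that $\|b_G\|_{L^d(B_1)}+\|g\|_{L^d(B_1)}\le\eta$. Then there is a polynomial $P$ of degree at most two with $G(0,D^2P)=0$ and
$$
|v(X)-P(X)|\le C\big(|X|^{2+\alpha_F}+\eta^{\sigma/3}\big)\quad\text{in } B_1.
$$
\end{lemma}

\begin{proof}
Put $\delta=\eta^{1/3}$. If $\delta>1/4$, take $P=0$. Otherwise, since $|G(X,0)|\le b_G(X)$, facts (a) and (c) bound $v$ in $C^{0,2\sigma}(\overline B_{1/2})$. Let $h$ be given by (d) with boundary values $v$. Both functions are bounded in $C^{0,\sigma}(\overline B_{1/2})$, so $|v-h|\le C\delta^\sigma$ on $\partial B_{1/2-\delta}$.

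The frozen equation is invariant under $h\mapsto t^{-2}h(Z+t\,\cdot)$. Applying \eqref{H1} on cubes of size comparable to $\delta$ gives $\|D^2h\|\le C\delta^{-2}$ in $B_{1/2-\delta}$. In that ball, therefore,
$$
|g-G(X,D^2h)|\le|g|+C\delta^{-2}b_G,
$$
and (a) and (b) yield
$$
\sup_{B_{1/4}}|v-h|\le C(\delta^\sigma+\delta^{-2}\eta)\le C\eta^{\sigma/3}.
$$
Let $P$ be the second order Taylor polynomial of $h$ at $0$. By \eqref{H1}, its coefficients are bounded by $C$, and $|h-P|\le C|X|^{2+\alpha_F}$ in the cube $Q_{1/(4\sqrt d)}\subset B_{1/4}$. This proves the estimate in that cube. In the rest of $B_1$ it follows from $|v-P|\le C$.
\end{proof}

\subsection{One step of decay}

The next lemma is where the vanishing of the Hessian is exploited. It involves no equation.

\begin{lemma}\label{ray}
Let $w\colon B_s\to\mathbb{R}$ be $o(|X|^2)$ at the origin. For $X\in B_s\setminus\{0\}$ and $X_k:=2^{-k}X$,
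$$
\frac{|w(X)|}{|X|^2}\le3\sum_{k=0}^\infty\frac{|\D w(X_k)|}{|X_k|^2}.
$$
\end{lemma}

\begin{proof}
Let $c_k=\frac13(2^{k+1}-1)(2^{k+2}-1)$, so that $c_{-2}=c_{-1}=0$ and $c_0=1$. Being a linear combination of $1$, $2^k$ and $4^k$, this sequence satisfies $c_k-7c_{k-1}+14c_{k-2}-8c_{k-3}=0$ for $k\ge1$. Hence $\sum_{k=0}^mc_k\D w(X_k)$ telescopes to $w(X)$ plus a combination of $w(X_{m+1})$, $w(X_{m+2})$, $w(X_{m+3})$ with coefficients $O(4^m)$. These three values are $o(4^{-m})$. Thus
$$
w(X)=\sum_{k=0}^\infty c_k\,\D w(X_k),
$$
and it remains to note that $0<c_k\le3\cdot4^k$ for $k\ge0$.
\end{proof}

We measure decay by
$$
N_w(s):=\sup_{0<|X|\le s}\frac{|w(X)|}{|X|^2}.
$$

\begin{lemma}\label{step}
There are universal $\theta,r\in(0,1/2)$, with $\theta^\beta\le1/2$, for which the following holds. Let $G$ satisfy \eqref{H0}, \eqref{H1} and $G(0,0)=0$, and let $[b_G]_{\bar\epsilon}\le K$ and $[g]_\gamma\le K$. If $G(X,D^2w)=g$ in $Q_1$ and $w=o(|X|^2)$, then
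\begin{equation}\label{decay}
N_w(r)\le1\quad\Longrightarrow\quad N_w(\theta r)\le\theta^\beta.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=\frac\sigma3\min\{\bar\epsilon,\gamma\}<1$, let $\theta,r\in(0,1/2)$ be arbitrary for now, and suppose $N_w(r)\le1$. For $0<s\le r$, Lemma \ref{approx} applies to $s^{-2}w(s\,\cdot)$, with operator $G(sX,M)$, source $g(sX)$ and $\eta=4Ks^{\min\{\bar\epsilon,\gamma\}}$. It gives a polynomial $P$ of degree at most two with
$$
|w(Z)-P(Z)|\le Cs^2\big((|Z|/s)^{2+\alpha_F}+s^\mu\big)\quad\text{in } B_s.
$$
Since $\D w=\D(w-P)$, we conclude that
\begin{equation}\label{difference}
\frac{|\D w(Z)|}{|Z|^2}\le C\big(t^{\alpha_F}+t^{-2}s^\mu\big)
\quad\text{whenever } |Z|=ts,\ \ 0<t<1,\ \ 0<s\le r.
\end{equation}
Given $0<|X|\le\theta r$, use \eqref{difference} at $Z=X_k$ with
$$
t=2^{-k\mu/4}\theta,\qquad s=|X_k|/t\le2^{-3k/4}r.
$$
Then $t^{-2}s^\mu\le2^{-k\mu/4}\theta^{-2}r^\mu$, so both terms in \eqref{difference} decay geometrically in $k$. Lemma \ref{ray} gives
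$$
N_w(\theta r)\le C_0\big(\theta^{\alpha_F}+\theta^{-2}r^\mu\big),
$$
with $C_0$ universal and independent of $\theta$ and $r$. As $\beta<\alpha_F$, we can choose $\theta$ with $\theta^\beta\le1/2$ and $C_0\theta^{\alpha_F}\le\theta^\beta/2$. We then choose $r$ with $C_0\theta^{-2}r^\mu\le\theta^\beta/2$.
\end{proof}

\subsection{Iteration}\label{iteration}

We now prove Theorem \ref{main}. The function $w(X):=u(X)-u(0)-\nabla u(0)\cdot X$ solves \eqref{eq} and is $o(|X|^2)$. Touching it at the origin by $\pm\varepsilon|X|^2$ and letting $\varepsilon\to0$ shows that $F(0,0)=f(0)=0$. The number
$$
A:=\max\Big\{1,\ \sup_{Q_1\setminus\{0\}}\frac{|w(X)|}{|X|^2}\Big\}
$$
is finite. We claim that
\begin{equation}\label{induction}
N_w(\theta^kr)\le A\theta^{k\beta}\quad\text{for all } k\ge0.
\end{equation}
This is clear for $k=0$. Assume it for some $k$ and put $\rho=\theta^k$. Then $v(X):=w(\rho X)/(A\rho^{2+\beta})$ has $N_v(r)\le1$ and solves $G(X,D^2v)=g$, where
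$$
G(X,M)=A^{-1}F_\rho(X,AM),\qquad g(X)=A^{-1}\rho^{-\beta}f(\rho X).
$$
The operator $G$ satisfies \eqref{H0} and $G(0,0)=0$. It satisfies \eqref{H1} because the solutions of its frozen equation are constant multiples of those for $F$. Since $A\ge1$ and $\beta\le\gamma$, we have $b_G\le b_{F_\rho}$ and $[g]_\gamma\le[f]_\gamma$. By \eqref{H2}, Lemma \ref{step} applies to $v$, and it gives \eqref{induction} for $k+1$.

Put $R=\theta r$. By \eqref{induction} and the definition of $A$,
$$
|w(X)|\le AR^{-\beta}|X|^{2+\beta}\quad\text{in } Q_1,
$$
so it only remains to bound $A$. The case $k=1$ gives $N_w(R)\le A/2$. For $X\in Q_1$ with $|X|>R$, let $t=R/|X|$. The linear term cancels in
$$
|w(X)-t^{-1}w(tX)|=|u(X)+(t^{-1}-1)u(0)-t^{-1}u(tX)|\le2t^{-1}\|u\|_{L^\infty},
$$
and hence
$$
\frac{|w(X)|}{|X|^2}\le tN_w(R)+\frac{2\|u\|_{L^\infty}}{R|X|}
\le\frac A2+\frac{2\|u\|_{L^\infty}}{R^2}.
$$
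Therefore $A\le\max\{1,4R^{-2}\|u\|_{L^\infty}\}$, and Theorem \ref{main} is proved. \hfill$\square$

\subsection{Dini coefficients}\label{dini}

To prove Theorem \ref{linear}, translate $Y$ to the origin and normalize $\|u\|_{L^\infty}\le1$. The domain is still convex and contains $B_{1/2}$. The operator satisfies \eqref{H0}, with $d\Lambda$ in place of $\Lambda$, and \eqref{H1} with $\alpha_F=1$. The rescaled coefficients $a(\rho X)$ still have modulus $\omega$ at the origin. So Section \ref{iteration} applies once \eqref{decay} is established for solutions $w=o(|X|^2)$ of such equations.

Suppose $N_w(r)\le1$. For $s\le r$ let
$$
e(s):=s^{-2}\min_P\sup_{B_s}|w-P|\le1,
$$
where $P$ ranges over polynomials of degree at most two with $a_{ij}(0)D_{ij}P=0$. A minimizer satisfies $|P|\le2s^2$ in $B_s$, so $\|D^2P\|\le C$. Thus $w-P$ solves the equation in $B_s$ with a source bounded by $C\omega(s)$. For $L>0$, apply Lemma \ref{approx} to
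$$
v(X)=\frac{(w-P)(sX)}{s^2\big(e(s)+L\omega(s)\big)},\qquad\eta=C\big(\omega(r)+L^{-1}\big).
$$
For $0<\tau<1$ it gives
$$
e(\tau s)\le C\big(\tau+\tau^{-2}\eta^{\sigma/3}\big)\big(e(s)+L\omega(s)\big).
$$
Fix $\beta'\in(\beta,1)$. Choose $\tau=2^{-n}$ small, and then $L$ large, so that the factor in front is at most $q:=\tau^{\beta'}$ for all small $r$. By induction, $e(\tau^kr)\le q^k+L\sum_{i<k}q^{k-i}\omega(\tau^ir)$.

In the shell $\tau^{k+1}r<|Z|\le\tau^kr$ we have $|\D w(Z)|\le30\tau^{-2}e(\tau^kr)|Z|^2$. Each shell contains at most $n$ of the points $2^{-i}X$. Lemma \ref{ray} therefore gives, for $j\ge1$,
$$
N_w(\tau^jr)\le90n\tau^{-2}\sum_{k\ge j}e(\tau^kr)
\le C_1\Big(\tau^{j\beta'}+\sum_{i\ge0}\omega(\tau^ir)\Big),
$$
with $C_1$ independent of $j$ and $r$. Choose $\theta=\tau^j$ so small that $\theta^\beta\le1/2$ and $C_1\theta^{\beta'}\le\theta^\beta/2$. By the Dini condition the last sum tends to zero with $r$, so \eqref{decay} holds for a small enough $r$. \hfill$\square$

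\end{document}
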